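\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Frob}{Frob}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\T{\mathbf{T}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\fa{\mathfrak{a}}
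\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fP{\mathfrak{P}}
\def\lra{\longrightarrow}

\begin{document}

\title[Stickelberger elements determine Ritter--Weiss modules]{Stickelberger Elements Determine Ritter--Weiss Modules at Every Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\paragraph{Abstract.}
Dasgupta, Kakde, Silliman, and Wang proved the Brumer--Stark conjecture over $\Z$ by showing that a Stickelberger element generates the Fitting ideal of the minus part of a Ritter--Weiss module. We show that Stickelberger elements determine this module up to isomorphism, for every prime $p$, including $p=2$, and every $p$-admissible pair of depletion and smoothing sets. The same holds for the minus part of every Galois-stable ray class group in an arbitrary Galois CM extension. Roots of unity, trivial zeros, and wild ramification are all allowed. The proof has two parts. We characterize a subquotient of the class group as the smallest module that reproduces certain ratios of derivatives of Stickelberger elements. We then recover the desired modules from this subquotient for a larger CM field, by a descent in two steps.
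}

\tableofcontents

\section{Introduction}

Let $H$ be a CM field that is Galois over a totally real field $F$, and put $G=\Gal(H/F)$. For abelian $G$, the Brumer--Stark conjecture says that a Stickelberger element annihilates a ray class group of $H$. It was proved away from $2$ by Dasgupta and Kakde \cite{dk}, and over $\Z$ by Dasgupta, Kakde, Silliman, and Wang \cite{dksw}. Both proofs establish a sharper fact: the Stickelberger element gives the determinant of a presentation matrix of a Ritter--Weiss module. Over a group ring, the determinant is far from determining the module. In this paper we show that values of $L$-functions at $s=0$ determine the module itself.

Following Kolyvagin, we differentiate Stickelberger elements at auxiliary primes that split completely in $H(\mu_{p^N})$. There are two obstacles.

The first is that these derivatives give only principal minors of a matrix of relations, and only in directions supplied by global characters. The usual method restricts the auxiliary primes so that a character ramified at just one of them exists. When $\mu_p\subset H$, and so always when $p=2$, this restriction can constrain the ideal classes of the primes. We avoid it by taking ratios of derivatives, and we prove that minors of size at most three are enough to recover the matrix.

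The second is that such primes do not detect the parts of a Ritter--Weiss module that come from the depletion and smoothing sets. At $p=2$ they can also miss a quotient and a subgroup of the class group. We show that all of these parts become visible in the class group of a larger CM field, which is not abelian over $F$.

\subsection{Ritter--Weiss Modules}

Let $c\in G$ be complex conjugation. For a $G$-module $Y$ write $Y_-=Y/(1+c)Y$ and $Y_{p,-}=Y_-\otimes\Z_p$, and put $R=\Z_p[G]_-$. Suppose that $G$ is abelian. We consider disjoint finite sets $\Sigma,\Sigma'$ of places of $F$ with the following properties.
\begin{itemize}
\item[(P1)] $\Sigma\ne\emptyset$, the union $\Sigma\cup\Sigma'$ contains the real and the ramified places, and every ramified prime above $p$ lies in $\Sigma$.
\item[(P2)] No root of unity $\zeta\neq1$ of $H$ is congruent to $1$ at all finite primes above $\Sigma'$.
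\end{itemize}
The pairs $(S,T)$ of the Brumer--Stark conjecture qualify for all $p$. A pair is \emph{$p$-admissible} if in addition the ramified primes not above $p$ lie in $\Sigma'$. For $p$-admissible pairs, the main result of \cite{dksw} (Theorem 1.2 there) is
\begin{equation}\label{e:fitt}
\Fitt_R\bigl(\nabla_\Sigma^{\Sigma'}(H)_{p,-}\bigr)=(\Theta_{\Sigma,\Sigma'}/2^t).
\end{equation}
Here $\nabla_\Sigma^{\Sigma'}(H)$ is the generalized Ritter--Weiss module, $\Theta_{\Sigma,\Sigma'}$ is the Stickelberger element, and $t$ is the number of real places in $\Sigma'$.

An \emph{anti-unit} of a CM field is an element $u$ with $u^{1+c}=1$. Let $\Cl^T_{\rm au}(H)$ be the group of ideals $\fa$ prime to $T$ with $\fa^{1+c}=(1)$, modulo those generated by anti-units congruent to $1$ above $T$. The Brumer--Stark conjecture is deduced from \eqref{e:fitt} by annihilating this group \cite[\S2.2]{dksw}.

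\subsection{Stickelberger Moments}\label{s:intromoments}

Let $E/F$ be any Galois CM extension, with group $\cG$. Let $\cP_N$ be the set of primes of $E$ lying above primes $\fq\nmid p$ of $F$ that split completely in $E(\mu_{p^N})$. For each $N$ and each such $\fq$, fix a discrete logarithm, that is, a homomorphism $\lambda_\fq\colon F_\fq^*\to\Z/p^N$ that is surjective on the units.

Let $D=\langle c,\sigma\rangle$ with $\sigma\in\cG$, and let $\chi\colon D\to\overline{\Q}_p^*$ be an odd character. Let $Q_1,\dots,Q_r\in\cP_N$ lie in distinct $\cG$-orbits, with $1\le r\le3$. In Definition~\ref{d:delta} we attach to these data a number
\[
\delta_\chi(Q_1,\dots,Q_r)\in\overline{\Q}_p,
\]
which we call a \emph{Stickelberger moment}. It is a ratio of two sums of the form
\[
\sum_\sigma a_\sigma\,\chi(\sigma)\psi_1(\sigma)\cdots\psi_n(\sigma),
\]
where $\sum a_\sigma\sigma$ is the Stickelberger element of an abelian CM extension of the totally real field $E^D$, and the $\psi_i$ are characters with values in $\Z/p^N$.

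For a function $M$ on pairs of primes, put
\[
M_\chi(Q,L)=\frac12\sum_{\tau\in D}\chi(\tau)M(\tau Q,L).
\]
Write $X^\vee=\Hom(X,\Q_p/\Z_p)$, with the contragredient action.

\begin{definition}\label{d:realize}
A finite $\Z_p[\cG]$-module $X$ \emph{realizes the moments of $E/F$} if, for every $e\geq1$ and all sufficiently large $N$, there are $\cG$-equivariant maps $x\colon\cP_N\to X$ and $y\colon\cP_N\to X^\vee$ and a function $M\colon\cP_N\times\cP_N\to\Q_p$ such that
\begin{itemize}
\item[(R1)] $M(\sigma Q,\sigma L)=M(Q,L)=-M(cQ,L)$ for all $\sigma\in\cG$;
\item[(R2)] $M(Q,L)\equiv y_Q(x_L)\pmod{\Z_p}$;
\item[(R3)] $\det(M_\chi(Q_i,Q_j))\equiv\delta_\chi(Q_1,\dots,Q_r)\pmod{p^e}$ for all $D$, $\chi$, $Q_i$ as above.
\end{itemize}
\end{definition}

For a CM field $L$, put $L_\infty=L(\mu_{p^\infty})$ and $A(L)=\Cl^\emptyset_{\rm au}(L)\otimes\Z_p$. The map $\fa\mapsto\fa^{1-c}$ makes $A(L)$ a quotient of $\Cl(L)$, hence of the absolute Galois group $G_L$. Let $A_0(L)\subset A(L)$ be the image of $G_{L_\infty}$, and let $B(L)$ be the kernel of $A(L)\to\varinjlim_n A(L(\mu_{p^n}))$. Define
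\[
\cC(L)=\text{the image of $A_0(L)$ in $A(L)/B(L)$}.
\]
For odd $p$ this is just $\Cl(L)_{p,-}$; see \S\ref{s:cft}.

\begin{theorem}\label{t:minimal}
Let $p$ be any prime, and suppose that $\cG/\langle c\rangle$ has an element of order greater than $2$. Then $\cC(E)$ realizes the moments of $E/F$, and it is a subquotient of every module that does. In particular, it is the unique module of least order that realizes them.
\end{theorem}

\subsection{The Main Theorem}

For each of the three problems below, we choose in \S\ref{s:aux} totally real Galois extensions $K_i$ and $K_i'$ of $F$, for $i=1,2,3$. They have symmetric Galois groups and are otherwise subject only to local conditions. Their compositum $E$ with $H$ satisfies the hypothesis of Theorem~\ref{t:minimal}, and
\[
\Gal(E/F)=G\times\prod_i\Gal(K_i/F)\times\prod_i\Gal(K_i'/F).
\]
Let $\nu_i$ be the sum of the elements of $\prod_{j\ne i}\Gal(K_j/F)$, and define $\nu_i'$ in the same way from the $K_j'$. For a $\Gal(E/F)$-module $X$, let $X[\nu]$ denote the kernel of $\nu$, and put
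\[
\cD(X)=\bigcap_{j=1}^3\nu_j\cdot\Bigl(X\Big/\sum_{i=1}^3X[\nu_i']\Bigr).
\]

\begin{theorem}\label{t:main}
Let $H/F$ be a Galois CM extension and let $p$ be any prime. In each case below, let $E$ be the field attached to that case in \S\ref{s:aux}, and let $X$ be the module of least order that realizes the moments of $E/F$.
\begin{enumerate}
\item Let $G$ be abelian, let $(\Sigma,\Sigma')$ satisfy {\rm (P1)} and {\rm (P2)}, and let $m$ be a power of $p$. Give $\Hom(\cD(X)[m],\Z/m)$ the action $(gf)(x)=f(gx)$. This module has a square presentation matrix over $R/m$, and the transpose of any such matrix presents
\[
\nabla_\Sigma^{\Sigma'}(H)_{p,-}\otimes\Z/m.
\]
\item For any $G$-stable integral ideal $\fm$ of $H$, the ray class group of conductor $\fm$ satisfies $\Cl_\fm(H)_{p,-}\cong\cD(X)$.
\item For any finite set $T$ of primes of $F$, we have $\Cl^T_{\rm au}(H)\otimes\Z_p\cong\cD(X)$.
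\end{enumerate}
\end{theorem}

A finitely generated $R$-module is determined by its reductions modulo the powers of $p$, because an inverse limit of nonempty finite sets of isomorphisms is nonempty. So part (1) replaces the Fitting ideal in \eqref{e:fitt} by the isomorphism class. Taking all $p$ in parts (2) and (3), we obtain the $\Z[G]$-modules $\Cl(H)_-$ and $\Cl^T_{\rm au}(H)$. In particular we obtain the full annihilator of the latter, of which the Brumer--Stark conjecture supplies one element.

\begin{remark}
One might hope that the higher Fitting ideals of $\nabla_\Sigma^{\Sigma'}(H)_{p,-}$ are generated by Taylor coefficients of Stickelberger elements over $F$ itself. This is false. Take $F=\Q$, $H=\Q(\sqrt{-23})$, $p=3$, $\Sigma=\{\infty\}$, and $\Sigma'=\{5,23\}$. The cube of a prime above $2$ is generated by $(3+\sqrt{-23})/2$, which is not a cube modulo $5$. Hence $\nabla_\Sigma^{\Sigma'}(H)_{3,-}\cong\Z/9$, and its first Fitting ideal is $(1)$.

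Now let $K/\Q$ be an abelian $3$-extension with group $\Gamma$. The Stickelberger element of $HK/\Q$, viewed in $\Z_3[\Gamma]$, is $(1+5\sigma_5^{-1})\theta$, where $\theta\in\Z_3[\Gamma]$ has augmentation divisible by the class number $3$. It lies in the square of the maximal ideal, so its Taylor coefficients of order at most one are all divisible by $3$. This is why we use base fields larger than $F$.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} describes the modules through a minimality property. It does not give a closed formula, and we do not bound the auxiliary primes. Nor is it a new proof of \eqref{e:fitt}, on which it depends through Theorem~\ref{t:grs}.
\end{remark}

\subsection{Earlier Work}

Kolyvagin \cite{ko} and Rubin \cite{ru} determined the odd components of cyclotomic class groups from derivatives of Stickelberger elements. Kurihara \cite{ku1,ku2} extended this to totally real fields and to higher Fitting ideals of Iwasawa modules. Burns, Kurihara, and Sano \cite{bks} deduced formulas for higher Fitting ideals of class groups over abelian group rings from the equivariant Tamagawa number conjecture. Their description by Stickelberger elements assumes that $p$ is odd and excludes the Teichm\"uller component and trivial zeros. For ray class groups away from $2$, Atsuta and Kataoka \cite{ak} computed the initial Fitting ideal, and Popescu and Yin \cite{py} study the higher ones. Greither and Kataoka \cite{gk} describe these groups up to an equivalence that ignores modules of finite projective dimension. Fitting ideals determine a module over a discrete valuation ring, but not over a general group ring.

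Our analytic input is the minus part of the equivariant Tamagawa number conjecture for abelian extensions, which Dasgupta, Kakde, and Silliman \cite{dks} deduced from \eqref{e:fitt}. Lemma~\ref{l:loewy} is a version of a theorem of Loewy \cite{loewy} on principal minors; see also \cite{ma}. Ultraproducts of auxiliary primes were used by Sweeting \cite{sw}, and the counting principle in \S\ref{s:rw} is due to Lov\'asz \cite{lovasz}.

In \S\ref{s:descent} we deduce Theorem~\ref{t:main} from Theorem~\ref{t:minimal}. In \S\ref{s:moments} we define and compute the moments. Theorem~\ref{t:minimal} is proved in \S\ref{s:minors}.

\section{Descent to Ritter--Weiss Modules}\label{s:descent}

By Theorem~\ref{t:minimal}, it suffices to prove Theorem~\ref{t:main} with $X=\cC(E)$. We do so in this section, which makes no use of $L$-values. Cases (1), (2), and (3) refer to the three parts of that theorem.

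\subsection{Anti-units and Class Field Theory}\label{s:cft}

For a CM field $L$ we have
\begin{equation}\label{e:h1}
|H^1(\Gal(L_\infty/L),\mu_{p^\infty})|\le 2 .
\end{equation}
Indeed, the group vanishes when $\Gal(L_\infty/L)$ is procyclic, since a generator minus $1$ is then surjective on $\mu_{p^\infty}$. This covers odd $p$. For $p=2$, apply inflation and restriction to $L(\sqrt{-1})$.

Suppose that a class in $B(L)$ is generated by an anti-unit $\gamma$ of $L_\infty$. Then $\sigma\mapsto\gamma^{\sigma-1}$ takes values in the roots of unity, and this embeds $B(L)$ in the group \eqref{e:h1}. Also $A(L)/A_0(L)$ is killed by $2$, because $c$ acts on it as both $1$ and $-1$. Hence $\cC(L)=\Cl(L)_{p,-}$ for odd $p$.

Let $\T$ be the norm one torus of $H/H^+$. For a CM field $L\supset H$, the group of anti-units is $L^-=\T(L^+)$. Let $J^-(L)$ be the group of adelic points of $\T$ over $L^+$. By Hilbert's Theorem 90, the map $x\mapsto x^{1-c}$ identifies the quotient of id\`ele class groups $C_L/C_{L^+}$ with $J^-(L)/L^-$. The group $C_{L^+}$ is generated by norms from $L$ and by archimedean id\`eles. So the characters of $J^-(L)/L^-$ of $p$-power order form the group
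\[
\cX(L)=\{z\in\Hom(G_L,\Q_p/\Z_p): z^c=-z\}.
\]
Restriction of characters is dual to the norm. Write $\T^0$ for the maximal compact subgroup of the points of $\T$ over a local field. At a prime unramified in $L/L^+$, a character $z$ kills $\T^0$ if and only if it is unramified.

Suppose that we are given finite Galois extensions $\cK'_v/F_v$, trivial for real $v$ and for almost all $v$. Define
\[
U(L)=\prod_{w}\mathrm{N}_{L^+_w\cK'_v/L^+_w}\T^0(L_w^+\cK'_v),
\qquad
A_U(L)=\bigl(J^-(L)/L^-U(L)\bigr)\otimes\Z_p,
\]
where $w$ runs over the places of $L^+$ and $v$ lies below $w$. Let $A_{U,0}(L)\subset A_U(L)$ be the image of $G_{L_\infty}$. If every $L_w^+$ contains $\cK_v'$, then $A_U(L)=A(L)$.

For a $G$-stable ideal $\fm$ and a prime $w\mid v$ of $H$, let $H_{w,\fm}$ be the abelian extension of $H_w$ whose norm group is generated by a uniformizer of $F_v$ and the units congruent to $1$ modulo $\fm$. It is Galois over $F_v$ and splits $\T$. If $\cK_v'=H_{w,\fm}$, then the $v$-component of $U(H)$ consists of the $x^{1-c}$ with $x$ a unit congruent to $1$ modulo $\fm$. We make the following choices, with $\cK_v'=F_v$ at the places not mentioned.
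\begin{itemize}
\item In Case (2), take $\cK'_v=H_{w,\fm}$ if $v$ ramifies in $H$ or lies below a prime factor of $\fm$. Then $A_U(H)=\Cl_\fm(H)_{p,-}$.
\item In Case (3), remove from $T$ the primes above $p$, which does not change the $p$-part of $\Cl_{\rm au}^T(H)$. Let $\fm$ be the product of the primes above $T$, and take $\cK_v'=H_{w,\fm}$ for $v\in T$. The $1$-units above $T$ have order prime to $p$, so $A_U(H)=\Cl^T_{\rm au}(H)\otimes\Z_p$.
\item In Case (1), let $T$ be the set of finite primes of $\Sigma'$ not above $p$, and proceed as in Case (3).
\end{itemize}

\subsection{Auxiliary Fields}\label{s:aux}

Let $Z$ be a finite set of primes of $F$, and let $\cK_v/F_v$ be a finite Galois extension for each $v\in Z$. A \emph{triple} for these data consists of totally real extensions $K_i^\flat/F$ of some degree $n\ge3$, for $i=1,2,3$, whose Galois closures $K_i$ have group $\Gamma_i\cong S_n$ and satisfy the following.
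\begin{itemize}
\item Every completion of $K_i^\flat$, and hence of $K_i$, above $v\in Z$ is isomorphic to $\cK_v$.
\item No prime outside $Z$ ramifies in two of the $K_i$.
\item Some prime $\fp_i\notin Z$ has inertia group in $\Gamma_i$ generated by a transposition.
\end{itemize}
Triples exist by weak approximation and Krasner's lemma. Take $n$ divisible by all $[\cK_v:F_v]$, and prescribe the \'etale algebra of a polynomial of degree $n$ at the real places, at $Z$, and at $\fp_i$. Make it split at the primes outside $Z$ that ramify in the fields already chosen. At two more primes prescribe an $n$-cycle and an $(n-1)$-cycle as Frobenius, which forces the Galois group to be $S_n$.

The index $[K_i:K_i^\flat]$ is even, and $\Gamma_i$ is generated by the inertia groups above $\fp_i$. Therefore
\begin{equation}\label{e:disjoint}
K_i\text{ is linearly disjoint from every Galois extension of $F$ unramified at $\fp_i$.}
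\end{equation}

In Cases (2) and (3), put $\Sigma=\emptyset$. In Case (1), first replace the real places of $\Sigma$ by finite primes as in Lemma~\ref{l:real} below. We choose two triples.

For the first, let $Z$ contain $\Sigma$, the primes above $p$, the primes ramified in $H$, and the primes with $\cK'_v\ne F_v$. For $v\in\Sigma$, take $\cK_v\supset H_w$ with ramification index over $H_w$ divisible by $m$. For the other $v\in Z$, take $\cK_v=F_v$. Put
\[
H_j^\flat=HK_j^\flat,\qquad H_j=HK_j,\qquad H'=HK_1K_2K_3.
\]
For the second, let $Z'$ be the union of $Z$ and the primes ramified in $H'$. Choose a triple $(K_i')$ for the fields $\cK_v'$, $v\in Z'$, with groups $\Gamma_i'$ and primes $\fp_i'$. Put
\[
E_i^\flat=H'K_i'^\flat,\qquad E_i=H'K_i',\qquad E=H'K_1'K_2'K_3'.
\]
Note that $A_U(L)=A(L)$ whenever $L\supset E_i^\flat$.

Up to the end of \S\ref{s:ray}, groups of anti-units and of id\`eles are tacitly tensored with $\Z_{(p)}$. In other words, we freely raise elements to powers prime to $p$.

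\begin{lemma}\label{l:normext}
Let $L\supset H$ be a CM field that is Galois over $F$. Let $L'$ be the compositum of $L$ with some of the fields $K_i$, or with some of the $K_i'$, whose primes $\fp_i$ or $\fp_i'$ are unramified in $L$.
\begin{enumerate}
\item The map $G_{L'_\infty}\to A_{U,0}(L)$ is surjective.
\item If $U(L')\cap J^-(L)=U(L)$, then the extension map $A_U(L)\to A_U(L')$ is injective.
\end{enumerate}
\end{lemma}

The condition in (2) holds if $L'\subset H'$, and also if $L\supset E_i$ for some $i$.

\begin{proof}
We treat the first triple; the second is identical. The compositum of $L_\infty$ with the class field of $A_U(L)$ is unramified at the relevant $\fp_i$. So (1) follows from \eqref{e:disjoint}.

For (2), suppose that $\alpha\in J^-(L)$ lies in $\gamma U(L')$ with $\gamma\in L'^-$. For $\sigma\in\Gal(L'/L)$, the element $\gamma^{\sigma-1}$ lies in $L'^-\cap U(L')$, so it is a $p$-power root of unity. Locally above $\fp_i$, the element $\gamma$ is a unit times an element of the completion of $L$. If $\sigma$ is in the inertia group there, then $\gamma^{\sigma-1}\equiv1$, and so $\gamma^{\sigma-1}=1$. Such $\sigma$ generate $\Gal(L'/L)$. Hence $\gamma\in L^-$ and $\alpha\in\gamma U(L)$.
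\end{proof}

\subsection{Descent by Norms}

\begin{prop}\label{p:norm}
The norm induces an isomorphism
\[
\cC(E)\Big/\sum_i\cC(E)[\nu_i']\ \cong\ A_{U,0}(H').
\]
\end{prop}

\begin{proof}
Let $N_i\colon A_0(E)\to A_0(E_i)$ and $N\colon A_0(E)\to A_{U,0}(H')$ be the norm maps. They are surjective by Lemma~\ref{l:normext}. We first show that
\begin{equation}\label{e:kernels}
\ker N=\sum_i\ker N_i .
\end{equation}
The inclusion $\supset$ is clear. For the converse we dualize. Let $z_i\in A(E_i)^\vee$ be characters that agree on $G_{E_\infty}$. We must find $z_0\in A_U(H')^\vee$ that agrees with them there.

On $G_E$, the difference $z_i-z_1$ is the restriction of a character $\epsilon_i$ of $\Gal(H'_\infty/H')\cong\Gal(E_\infty/E)$. Since $c$ acts trivially on this group, $2\epsilon_i=0$, and so $\epsilon_i\in\cX(H')$. This character kills $U(H')$. Indeed, it is unramified outside $Z'$, and above $Z'$ the group $U(H')$ is the norm of the maximal compact subgroup for $E$. Subtracting $\epsilon_i$ from $z_i$, we may assume that the $z_i$ have a common restriction $z$ to $G_E$.

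Put $\Gamma=\prod_i\Gamma_i'$ and $\Delta_i=\Gal(E/E_i)=\prod_{j\ne i}\Gamma_j'$. The character $z$ is fixed by each $\Delta_i$, hence by $\Gamma$. Its transgression in
\[
H^2(\Gamma,\Q_p/\Z_p)=\Hom(H_2(\Gamma,\Z),\Q_p/\Z_p)
\]
vanishes on each $\Delta_i$. By the K\"unneth formula, the images of the $H_2(\Delta_i,\Z)$ generate $H_2(\Gamma,\Z)$. So $z$ extends to a character $z_0$ of $G_{H'}$.

On $G_{E_i}$, the difference $z_0-z_i$ is a character $\eta_i$ of $\Delta_i$. For $j\ne i$, it agrees with $z_0$ on the inertia groups above $\fp_j'$, because $z_i$ is unramified. These inertia groups generate $\Gamma'_j$, so the restriction of $\eta_i$ to $\Gamma_j'$ does not depend on $i$. The $\eta_i$ thus come from one character of $\Gamma$. After subtracting it, $z_0$ restricts to $z_i$ for every $i$. The groups $G_{E_i}$ generate $G_{H'}$, so $z_0\in\cX(H')$. It kills $U(H')$ above $Z'$ by the definition of $U$. It is unramified elsewhere, since each prime outside $Z'$ is unramified in some $K_i'$. This proves \eqref{e:kernels}.

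Now $\nu_i'$ is $N_i$ followed by extension. By Lemma~\ref{l:normext}(2) for the fields $E_i(\mu_{p^n})$, a class in $A(E_i)$ extends into $B(E)$ exactly when it lies in $B(E_i)$. So the preimage of $\cC(E)[\nu_i']$ in $A_0(E)$ is $N_i^{-1}(B(E_i))$. This group contains $\ker N_i$. It remains to see that it lies in $\ker N$.

For this it is enough that the norm $B(E_i)\to B(E_i^\flat)$ be zero. Both groups embed in the same group \eqref{e:h1}, by \eqref{e:disjoint}. Under these embeddings the norm is multiplication by the even integer $[E_i:E_i^\flat]$, so it is zero.
\end{proof}

\subsection{Ray Class Groups}\label{s:ray}

For $H\subset L\subset H'$, let $\iota$ denote the extension map $A_U(L)\to A_U(H')$. Proposition~\ref{p:norm} and Lemma~\ref{l:normext}(1) give $\cD(\cC(E))=\bigcap_j\iota A_{U,0}(H_j)$.

We claim that $A_U(H_j^\flat)$ extends into $A_{U,0}(H_j)$. A character of $A_U(H_j)/A_{U,0}(H_j)$ has order at most $2$. By \eqref{e:disjoint}, it is the restriction of a character $\epsilon$ of $\Gal(H^\flat_{j,\infty}/H_j^\flat)$ of the same order. Its value on the extension of an id\`ele $\alpha$ is $[H_j:H_j^\flat]\,\epsilon(\alpha)=0$. This proves the claim, and so
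\begin{equation}\label{e:sandwich}
\bigcap_j\iota A_U(H_j^\flat)\ \subset\ \cD(\cC(E))\ \subset\ \bigcap_j\iota A_U(H_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(2) and (3)]
Here every prime of $Z$ splits completely in the $K_j$. By Lemma~\ref{l:normext}(2), the group $A_U(H)$ injects into the left side of \eqref{e:sandwich}. We show that every element of the right side comes from $H$.

Let such an element be represented by $\alpha_j\in J^-(H_j)$ for $j=1,2,3$. By Lemma~\ref{l:normext}(2), there are $u_{jk}\in(H_jH_k)^-$ with $\alpha_j/\alpha_k\in u_{jk}U(H')$. The product $u_{12}u_{23}u_{31}$ is a $p$-power root of unity in $U(H')$. It lies in $H$ by \eqref{e:disjoint}, so after changing $u_{31}$ we may assume that it equals $1$.

For $\sigma\in\Gamma_1$ we then have
\[
u_{12}^{\sigma-1}=u_{31}^{1-\sigma}\in H_1H_2\cap H_1H_3=H_1 .
\]
This cocycle defines a class $\xi_1\in H^1(\Gamma_1,H_1^-)\subset H^1(H^+,\T)$. In the same way $u_{12}$ defines $\xi_2\in H^1(\Gamma_2,H_2^-)$. The product of the two cocycles is the coboundary of $u_{12}$, so $\xi_1\xi_2=1$ in $H^1(H^+,\T)$.

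Up to the coboundary of $\alpha_j^{\pm1}$, the cocycle defining $\xi_j$ takes values in $U(H_j)$. By Lang's theorem, $\xi_j$ is therefore locally trivial at the primes outside $Z$ that are unramified in $K_j$. It is also trivial above $Z$ and at the real places, which split completely. Since $\xi_1\xi_2=1$, both classes are locally trivial everywhere. By the Hasse norm theorem they are trivial.

It follows that $u_{12}\in H_1^-H_2^-$. After changing $\alpha_1$ and $\alpha_2$ by anti-units, we have $\alpha_1\equiv\alpha_2$ modulo $U(H')$. This common element of $J^-(H')/U(H')$ is fixed by $\Gal(H'/H)$. At each prime, one of $K_1$, $K_2$ is split (above $Z$) or unramified (outside $Z$). So every local component comes from $H$, and hence so does the element.
\end{proof}

\subsection{Ritter--Weiss Modules}\label{s:rw}

We turn to Case (1), and write $\nabla=\nabla_\Sigma^{\Sigma'}(H)_{p,-}$. We use two results of \cite{dksw}. First, $\nabla$ has a square presentation matrix over $R$ \cite[Theorem 2.3(2)]{dksw}. Second, let $Y$ be a finite $R/m$-module. By the theorem of \cite[\S4.6]{dksw},
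\begin{equation}\label{e:functor}
\Hom_R(\nabla,Y)=\{(\kappa,(y_v)_{v\in\Sigma})\}/Y .
\end{equation}
Here $\kappa\colon G_F\to Y$ is a cocycle, unramified at the finite primes outside $\Sigma\cup T$, and the $y_v\in Y$ satisfy $\kappa(\sigma)=(\sigma-1)y_v$ on $G_{F_v}$. An element of $Y$ acts by adding its coboundary to $\kappa$ and itself to each $y_v$. (In \cite{dksw} this action is used to make one $y_v$ zero. At a prime of $\Sigma'$ above $p$, the condition stated there says that $\kappa$ is unramified.)

\begin{lemma}\label{l:real}
Let $v\in\Sigma$ be real. Let $\mathfrak l\notin\Sigma\cup\Sigma'$ be a prime whose Frobenius in a sufficiently large number field is a complex conjugation at $v$. Moving $v$ to $\Sigma'$ and adding $\mathfrak l$ to $\Sigma$ does not change $\nabla/m$.
\end{lemma}

\begin{proof}
For either pair, the cocycles in \eqref{e:functor} factor through the maximal abelian extension of $H$ of exponent $m$ that is unramified outside $T$. This extension is finite. If $v$ and $\mathfrak l$ have the same decomposition group in it, the two functors of $Y$ agree.
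\end{proof}

As in \S\ref{s:aux}, we now assume that $\Sigma$ consists of finite primes. Put $Y^*=\Hom(Y,\mu_m)$. Let $H^1_T(F,Y^*)$ be the group of $Y^*$-torsors over $F$ with a trivialization at each prime of $T$. We use the same notation over extensions of $F$.

These objects have no automorphisms over any subfield of $H'$. This is clear if $T\ne\emptyset$. If $T=\emptyset$, then $\mu_p\not\subset H$ by (P2), and $\mu_p\not\subset H'$ by \eqref{e:disjoint}. Hence $H^1_T$ is left exact in $Y^*$ and satisfies Galois descent inside $H'$.

Let $\cU(Y)\subset H^1_T(F,Y^*)$ be the subgroup of classes that are orthogonal to $H^1(F_v,Y)$ for real $v$ and to $H^1_{\rm ur}(F_v,Y)$ for finite $v\notin\Sigma\cup T$. Put $\cU=\cU(R/m)$.

\begin{lemma}\label{l:count}
For every finite $R/m$-module $Y$, we have $|\Hom_R(\nabla,Y)|=|\Hom_R(Y,\cU)|$.
\end{lemma}

\begin{proof}
The groups $H^1(F_v,Y)=Y/2Y$ for real $v$, and $H^1_{\rm ur}(F_v,Y)=Y/(\Frob_v-1)Y$ for unramified $v$, are right exact in $Y$. So a free presentation of $Y$ gives $\cU(Y)=\Hom_R(Y,\cU)$.

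Let $\Sel\subset H^1(F,Y)$ consist of the classes that are trivial at $\Sigma$ and unramified at the finite primes outside $T$. Let $\Sel^*\subset H^1(F,Y^*)$ be the dual Selmer group. Counting trivializations, we find
\[
|\Hom_R(\nabla,Y)|=|\Sel|\,\frac{\prod_{v\in\Sigma}|H^0(F_v,Y)|}{|H^0(F,Y)|},
\qquad
|\cU(Y)|=|\Sel^*|\,\frac{\prod_{v\in T}|H^0(F_v,Y^*)|}{|H^0(F,Y^*)|}.
\]
If $\mathcal L_v$ are the local conditions defining $\Sel$, the Greenberg--Wiles formula \cite[8.7.9]{nsw} states that
\[
\frac{|\Sel|}{|\Sel^*|}=\frac{|H^0(F,Y)|}{|H^0(F,Y^*)|}\prod_v\frac{|\mathcal L_v|}{|H^0(F_v,Y)|}.
\]
The factor at $v\in\Sigma$ is $|H^0(F_v,Y)|^{-1}$. The factor at $v\in T$ is $|H^0(F_v,Y^*)|$, by local duality and the Euler characteristic formula. At a real place it is $|Y/2Y|/|Y[2]|=1$, and all other factors are $1$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:selmer}
There is an isomorphism of $R$-modules $\cU\cong\cD(\cC(E))[m]$.
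\end{lemma}

\begin{proof}
Shapiro's lemma identifies $H^1_T(F,(R/m)^*)$ with $H^1_T(H^+,\T[m])$. Call a class \emph{integral} at a place if it lies in the Kummer image of $\T^0$ there. At a real place this means that the class is trivial. At a finite $v\notin\Sigma\cup T$ the torus is unramified. By Lang's theorem and local flat duality \cite[III.1.4]{milne}, the integral classes there are those orthogonal to $H^1_{\rm ur}(F_v,R/m)$. So $\cU$ is the group of classes in $H^1_T(H^+,\T[m])$ that are integral outside $\Sigma\cup T$.

For $H\subset L\subset H'$, we claim that $A_U(L)[m]$ is naturally the group of classes in $H^1_T(L^+,\T[m])$ that are integral outside $T$. Such a class is locally trivial in $H^1(L^+,\T)$, hence trivial there by the Hasse norm theorem. So it is given by an element $u\in L^-$ with chosen $m$th roots above $T$. Let $U'\subset U(L)$ be the subgroup with trivial components above $T$. Integrality says that the chosen roots extend, uniquely, to an $m$th root $\beta$ of $u$ in $J^-(L)/U'$. The classes in question therefore form the group
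\[
\{(u,\beta)\in L^-\times J^-(L)/U':\beta^m=u\}\big/\{(\gamma^m,\gamma):\gamma\in L^-\}.
\]
The kernel of $L^-\to J^-(L)/U'$ is finite of order prime to $p$, so this group is $(J^-(L)/L^-U')[m]$. Since $U(L)/U'$ is profinite of order prime to $p$, the claim follows.

Now consider a class in $\cU$. Above $v\in\Sigma$, its restriction to $H_w$ is an element of $H_w^*/m$. Over $\cK_v$ the valuation of this element is divisible by $m$, so the class becomes integral. Hence $\cU$ injects into the $m$-torsion of the left side of \eqref{e:sandwich}.

Conversely, take an $m$-torsion element of the right side. By Lemma~\ref{l:normext}(2), it comes from $A_U(H_j)[m]$ for each $j$. It is fixed by $\Gal(H'/H)$, so it descends to $H^1_T(H^+,\T[m])$. The descended class is integral at the real places and above $Z\setminus(\Sigma\cup T)$, since these places split completely. At a prime outside $Z$, integral means unramified, and this can be checked over an $H_j$ in which the prime is unramified. So the class lies in $\cU$.
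\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
A finite module $W$ over a finite ring is determined by either of the functions $Y\mapsto|\Hom(Y,W)|$ and $Y\mapsto|\Hom(W,Y)|$. Indeed, by induction on $|Y|$ they determine the number of injections and of surjections, respectively.

Write $W^\dagger=\Hom(W,\Z/m)$, with the action in the theorem. For an $r\times r$ matrix $P$ over $R/m$, the kernel and cokernel of $P^t$ on $Y^r$ have the same order. Thus
\begin{equation}\label{e:transpose}
|\Hom_R(\coker P,Y)|=|\coker(P^t)\otimes_RY|=|\Hom_R(Y,\coker(P^t)^\dagger)| .
\end{equation}
If $P$ presents $\nabla/m$, then \eqref{e:transpose} and Lemma~\ref{l:count} show that $P^t$ presents $\cU^\dagger$. Conversely, if $P^t$ is any square matrix presenting $\cU^\dagger$, they show that $P$ presents $\nabla/m$. Lemma~\ref{l:selmer} completes the proof.
\end{proof}

\section{Stickelberger Moments}\label{s:moments}

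It remains to prove Theorem~\ref{t:minimal}. From now on $E/F$ is an arbitrary Galois CM extension with group $\cG$. We fix embeddings of $\overline{\Q}$ in $\mathbf C$ and in $\overline{\Q}_p$, and write $c$ also for a complex conjugation in $G_F$. The letters $Q$ and $L$ now denote primes of $E$, and $N$ is always large.

We often choose a prime \emph{with Frobenius $s$}, where $s\in G_{E(\mu_{p^N})}$. This means that we take a prime with Frobenius $s$ in a finite Galois extension of $F$ containing all the fields under discussion, and pass to the prime below it. By the \v Cebotarev density theorem there are infinitely many choices, and the resulting primes of $E$ lie in $\cP_N$.

\subsection{The Gross--Rubin--Stark Congruence}

Fix a set $T_0$ of two primes of $F$, unramified in $E$, with distinct residue characteristics different from $p$. Let $k\supset F$ be totally real and $K/k$ an abelian CM extension. Let $S$ be a finite set of places of $k$, none above $T_0$, that contains the real and the ramified places. The Stickelberger element $\Theta_S(K/k)\in\Z[\Gal(K/k)]$ is defined by $\rho(\Theta_S(K/k))=L_{S,T_0}(\rho^{-1},0)$ for all characters $\rho$. We normalize local reciprocity maps to send uniformizers to arithmetic Frobenius elements.

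\begin{theorem}[Dasgupta--Kakde--Silliman]\label{t:grs}
Let $K_0$ be a CM field between $k$ and $K$. Let $V=\{v_1,\dots,v_n\}\subset S$ consist of finite primes that split completely in $K_0$, and fix primes $\fP_j\mid v_j$ of $K_0$. Let $u_j\in K_0$ be an anti-unit, congruent to $1$ above $T_0$, with $(u_j)=\fP_j^{h(1-c)}$. Let $I$ be the kernel of $\Z[\Gal(K/k)]\to\Z[\Gal(K_0/k)]$. Then, modulo $1+c$ and $I^{n+1}$,
\[
(2h)^n\,\Theta_S(K/k)\equiv\Theta_{S\setminus V}(K_0/k)\,\det\Bigl(\sum_{\tau\in\Gal(K_0/k)}(\rec_{\tau\fP_i}(u_j)-1)\,\tau\Bigr)_{i,j}.
\]
\end{theorem}

This is the Gross--Rubin--Stark conjecture on the minus side, where the Rubin--Stark element is $(2h)^{-n}\Theta_{S\setminus V}(K_0/k)\,u_1\wedge\dots\wedge u_n$. See \cite[Theorem 1 and \S1.1]{dks}. The deduction from the Tamagawa number conjecture is that of \cite{burns} and \cite[Theorem 1.1]{bks}.

Let $h_0$ annihilate $\Cl_{\rm au}^\emptyset(E)$. Let $h_1$ be a common multiple of $|\mu(E)|$ and of the orders of the residue unit groups above $T_0$, and put $h=h_0h_1$. For an ideal $\fa$ with $\fa^{1+c}=(1)$, put $u(\fa)=\gamma^{h_1}$, where $\gamma$ is an anti-unit generating $\fa^{h_0}$. Then $u$ is a $\cG$-equivariant homomorphism, $(u(\fa))=\fa^h$, and $u((\gamma))=\gamma^h$ for every anti-unit $\gamma$.

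Let $Q,L\in\cP_N$, with $Q$ above $\fq$, so that $E_Q=F_\fq$. For a homomorphism $f\colon F_\fq^*\to\Z/p^N$, define
\[
M^f(Q,L)=h^{-1}f\bigl(u(L^{1-c})\bigr)\ \in\ h^{-1}\Z_p/h^{-1}p^N\Z_p ,
\]
where $u(L^{1-c})$ is viewed in $E_Q$. We write $M(Q,L)$ when $f=\lambda_\fq$.

We lift residue classes to characteristic zero without comment. We write $a\approx b$ if $\ord_p(a-b)\ge N-C$, where $C$ does not depend on $N$ or on the auxiliary primes and characters. The word \emph{bounded} has the same uniform meaning.

Fix $D$ and $\chi$ as in \S\ref{s:intromoments}, and put $k=E^D$. Let $K_0/k$ be the extension cut out by $\chi$, and let $S_0$ consist of the real places and the primes ramified in $K_0$. Let $V$ be a set of $n\le 8$ primes of $k$, with a prime $Q_v\in\cP_N$ above each $v\in V$. Let $\psi_1,\dots,\psi_n\colon G_k\to\Z/p^N$ be totally even characters unramified outside $V$, and let $K$ be cut out by $\chi$ and the $\psi_i$. Writing $\Theta_{S_0\cup V}(K/k)=\sum a_\sigma\sigma$, we put
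\[
\theta_V(\psi_1,\dots,\psi_n)=\sum_\sigma a_\sigma\chi(\sigma)\psi_1(\sigma)\cdots\psi_n(\sigma)\ \in\ \Z_p[\chi]/p^N .
\]
Put also $\theta_\emptyset=L_{S_0,T_0}(\chi^{-1},0)$, which is nonzero. Let $\psi_{i,v}\colon k_v^*\to\Z/p^N$ be the local component of $\psi_i$.

\begin{prop}\label{p:det}
With $\pi$ running over the bijections $V\to\{1,\dots,n\}$, we have
\[
\theta_V(\psi_1,\dots,\psi_n)\approx\theta_\emptyset\sum_\pi\det\bigl(M_\chi^{\psi_{\pi(v),v}}(Q_v,Q_w)\bigr)_{v,w\in V}.
\]
\end{prop}

\begin{proof}
The linear map $\sigma\mapsto\chi(\sigma)\prod_i\psi_i(\sigma)$ kills $I^{n+1}$ and the multiples of $1+c$. For $\gamma_v\in\Gal(K/K_0)$, it sends $\sigma\prod_v(\gamma_v-1)$ to $\chi(\sigma)\sum_\pi\prod_v\psi_{\pi(v)}(\gamma_v)$. Apply it to Theorem~\ref{t:grs}, taking for the $u_j$ the norms to $K_0$ of the $u(Q_v^{1-c})$, and divide by $(2h)^n$.
\end{proof}

If $\psi_{\pi(v)}$ is unramified at $v$, then row $v$ of this matrix vanishes off the diagonal, and its diagonal entry is $\psi_{\pi(v)}(\Frob_v)$.

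\subsection{Isolating Principal Minors}

Let $Q_1,\dots,Q_r\in\cP_N$ lie in distinct $\cG$-orbits, with $r\le3$. Let $q_i$ be the prime of $k$ below $Q_i$, and $\lambda_i\colon k_{q_i}^*\to\Z/p^N$ the fixed discrete logarithm. Let $\Omega$ be the maximal abelian extension of $E(\mu_{p^N})$ of exponent $p^N$ that is unramified outside $p$ and the conjugates of the $Q_i$. It is a finite Galois extension of $F$. Any larger finite Galois extension would serve equally well.

\begin{definition}\label{d:delta}
A \emph{datum} consists of a set $W$ of $r+2$ primes of $k$ below $\cP_N$, distinct from the $q_i$, and totally even characters $\psi_1,\dots,\psi_r,\varphi_1,\dots,\varphi_{r+2}\colon G_k\to\Z/p^N$ with the following properties.
\begin{itemize}
\item Each $\psi_i$ is unramified outside $V=W\cup\{q_1,\dots,q_r\}$. Its component at $q_j$ is $2\lambda_i$ if $j=i$, and $0$ otherwise.
\item Each $\varphi_i$ has component $0$ at every $q_j$. It ramifies only at primes of $W$ that split completely in $\Omega$.
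\end{itemize}
Choose a datum for which the denominator below has least valuation, and put
\[
\delta_\chi(Q_1,\dots,Q_r)=\frac{\theta_V(\psi_1,\dots,\psi_r,\varphi_1,\dots,\varphi_{r+2})}{2^r\,\theta_W(\varphi_1,\dots,\varphi_{r+2})}.
\]
\end{definition}

\begin{prop}\label{p:delta}
There is a datum for which the denominator has bounded valuation, and
\[
\delta_\chi(Q_1,\dots,Q_r)\approx\det(M_\chi(Q_i,Q_j)).
\]
\end{prop}

In particular, the choice of datum has no effect on Definition~\ref{d:realize}.

\begin{proof}
Apply Proposition~\ref{p:det} to the numerator. Row $q_i$ vanishes unless $\pi$ assigns $\psi_i$ to it, so the rows in $W$ receive the characters $\varphi_j$. These rows vanish in the columns $q_i$. Indeed, $u(Q_i^{1-c})$ is a unit above $w\in W$, and it is a $p^N$th power there if $w$ splits completely in $\Omega$. So the matrices are block triangular, and
\[
\theta_V(\psi,\varphi)\approx2^r\det(M_\chi(Q_i,Q_j))\,\theta_W(\varphi).
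\]
It remains to construct a datum with $\theta_W(\varphi)$ of bounded valuation.

Let $\cS\subset k^*/p^N$ be the finite group of classes with valuation $0$ modulo $p^N$ outside the $q_i$. Its elements become $p^N$th powers in $\Omega$. Let $w$ be a further prime. Suppose that homomorphisms $f_i\colon k_{q_i}^*\to\Z/p^N$ and $f_w\colon\mathcal O_w^*\to\Z/p^N$ have sum zero on $\cS$. By class field theory and the self-injectivity of $\Z/p^N$, they are the components of a totally even character unramified outside $\{q_1,\dots,q_r,w\}$. All our characters arise in this way.

Choose a prime $\fr$ of $k$ with trivial Frobenius in $\Omega/F$. There is a character $\varphi$, trivial at the $q_i$ and ramified only at $\fr$, that is surjective on inertia at $\fr$. Let $\tau$ be an inertia element above $\fr$ with $\varphi(\tau)=1$. Fix $g\in G_E$, independent of $N$, whose $p$-adic cyclotomic character $\kappa(g)$ is not $1$. Choose a prime $\fr'$ with Frobenius
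\[
s=(c\tau c^{-1})(g\tau g^{-1})\in G_\Omega .
\]
It splits completely in $\Omega$, so it has an analogous character $\varphi'$. We record three facts.
\begin{enumerate}
\item We have $\varphi(\Frob_{\fr'})=\varphi(s)=2$.
\item We have $M^f_\chi(Q_\fr,Q_{\fr'})\approx0$ for every $f$. Indeed, $c$ acts as $-1$ on the anti-unit ray class group modulo $\fr$, so $s$ has trivial image in it. Thus $Q_{\fr'}^{1-c}$ is generated by an anti-unit congruent to $1$ above $\fr$.
\item The number $\beta=\varphi'(\Frob_\fr)$ has bounded valuation. To see this, let $a$ generate $\fr^{h_k}$, where $h_k$ is the class number of $k$. The Kummer pairing of $a$ with $\tau$ is $h_k$ times a unit. So its pairing with $s$ is $h_k(\kappa(g)-1)$ times a unit. By the product formula for $\varphi'$, the same is true of $h_k\beta$.
\end{enumerate}

Next we construct $\psi_i$. The kernel of $\cS\to E(\mu_{p^N})^*/p^N$ lies in $H^1(\Gal(E(\mu_{p^N})/k),\mu_{p^N})$. This group is killed by $2$, since $c$ is central and acts as $-1$. Hence the restriction of $2\lambda_i$ to $\cS$ is the Kummer character of some $s_i\in G_{E(\mu_{p^N})}$. The inertia groups at $\fr$ and $\fr'$ fix $\Omega$. Multiplying $s_i$ by elements of these groups, we may assume that $\varphi(s_i)=1$ and $\varphi'(s_i)=0$. Choose a new prime $w_i$ with Frobenius $s_i$. The power residue symbol at $w_i$ agrees with $2\lambda_i$ on $\cS$. So there is a character $\psi_i$ as required, ramified only at $q_i$ and $w_i$.

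Take $W=\{\fr,\fr',w_1,\dots,w_r\}$. Put $\alpha=M_\chi^{\varphi_\fr}(Q_\fr,Q_\fr)$ and $\alpha'=M_\chi^{\varphi'_{\fr'}}(Q_{\fr'},Q_{\fr'})$. Proposition~\ref{p:det} and the facts above give
\begin{align*}
\theta_W(\varphi,\dots,\varphi,\varphi)&\approx(r+2)!\,\theta_\emptyset\cdot2\alpha,\\
\theta_W(\varphi,\dots,\varphi,\varphi')&\approx(r+1)!\,\theta_\emptyset\cdot(\alpha\alpha'+2\beta).
\end{align*}
The element $2h\alpha'$ is integral. If $\ord_p\alpha>\ord_p(4h\beta)$, then the second expression has bounded valuation. Otherwise the first one does.
\end{proof}

\section{Principal Minors and the Class Group}\label{s:minors}

In this section we prove Theorem~\ref{t:minimal}. Write $\cC=\cC(E)$.

\subsection{The Arithmetic Realization}

For $L\in\cP_N$, the class of $L^{1-c}$ lies in $A_0(E)$, because $N$ is large. Let $x_L$ be its image in $\cC$. For $Q\in\cP_N$ above $\fq$, the formula
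\[
y_Q(\fa)=h^{-1}\lambda_\fq(u(\fa))\bmod\Z_p,
\]
with $u(\fa)$ viewed in $E_Q$, defines a character of $A(E)$.

Let $h_p$ be the $p$-part of $h$. The class of $\fa$ in $A(E)$ lies in $B(E)$ exactly when $u(\fa)$ is an $h_p$th power in $E_\infty$. Here we use that a root of an anti-unit in a CM field is again an anti-unit, and that the roots of unity of $E_\infty$ form a $p$-divisible group. So $y_Q$ kills $B(E)$ for large $N$, and we regard it as an element of $\cC^\vee$.

The maps $x$ and $y$ are equivariant. Since $\cG$ acts freely on $\cP_N$, we can lift $M$ to a $\Q_p$-valued function satisfying (R1). Condition (R2) holds by definition, and (R3) is Proposition~\ref{p:delta}. Thus $\cC$ realizes the moments.

For the rest of the theorem we need to know that the rows and columns of $M$ vary freely. A \emph{fibre} will mean a set $\{Q:x_Q=x\}$ with $x\in\cC$, or a set $\{Q:y_Q\in\Z_p^*y\}$ with $y\in\cC^\vee$.

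\begin{lemma}\label{l:cheb}
Let $L_1,\dots,L_n\in\cP_N$ lie above distinct primes of $E^+$.
\begin{enumerate}
\item Let $a_j,b_j\in4\Z_p$. There are infinitely many $Q\in\cP_N$ such that, for some $\nu\in\Z_p^*$ depending on $Q$,
\[
M(Q,L_j)\equiv\nu a_j,\qquad M(L_j,Q)\equiv b_j\pmod{h^{-1}p^N}\quad\text{for all }j.
\]
\item Let $\cT$ be a fibre. There are at least $p^n/(2|\cC|)$ vectors in $(h^{-1}\Z_p/p\Z_p)^n$, each of which is a unit multiple of $(M(Q,L_j))_j$ for infinitely many $Q\in\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite $c$-stable set of primes that contains the $L_j$ and supports generators of $\Cl_{\rm au}^\emptyset(E)$. Let $\mathcal W$ be the group of anti-units supported on this set. After a choice of basis of $\Z_p(1)$, Kummer theory attaches to $s\in G_{E_\infty}$ an element $f_s\in\Hom(\mathcal W,\Z_p)$. The group $E^*/\mathcal W$ is torsion-free, so $\mathcal W\otimes\Q_p/\Z_p$ injects into $H^1(E,\mu_{p^\infty})$. By \eqref{e:h1}, the $f_s$ form a subgroup of index at most $2$.

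If $Q$ has Frobenius $s$, then its discrete logarithm is congruent to $\nu f_s$ on $\mathcal W$, for some unit $\nu$. So the row $(M(Q,L_j))_j$ is $\nu$ times
\[
\operatorname{row}(s)=\bigl(h^{-1}f_s(u(L_j^{1-c}))\bigr)_j .
\]
In particular, if $f_s=\sum_j a_j\ord_{L_j}$, then $\operatorname{row}(s)=(a_j)_j$.

(1) Choose $s$ with $2f_s=\sum_j a_j\ord_{L_j}$. Let $\mathcal B$ be the anti-unit ray class group modulo $\prod_jL_j^{1+c}$. It is a quotient of $G_E$, with $\Frob_Q\mapsto Q^{1-c}$. By approximation, there is an anti-unit $\gamma=\alpha^{1-c}$, with $\alpha$ prime to the modulus, whose discrete logarithm at $L_j$ is $b_j/2$. The class of $(\gamma)$ in $\mathcal B$ lies in the subgroup generated by inertia at the modulus. So it is the image of some $s'\in G_{E_\infty}$.

Conjugation by $c$ fixes the Kummer characters and acts as $-1$ on $\mathcal B$. Therefore
\[
s\cdot csc^{-1}\cdot s'\cdot(cs'c^{-1})^{-1}
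\]
has Kummer character $2f_s$ and class $(\gamma^2)$. Any $Q$ with this Frobenius has the required row and column.

(2) Define $x_s\in\cC$ to be the image of $s$, and put $y_s(\fa)=h^{-1}f_s(u(\fa))\bmod\Z_p$. If $Q$ has Frobenius $s$, then $x_Q=x_s$ and $y_Q=\nu y_s$. The homomorphism $s\mapsto x_s$ is onto $\cC$ by definition. The homomorphism $s\mapsto y_s$ is onto $\cC^\vee$, since the common kernel of the $y_s$ in $A(E)$ is $B(E)$. So $\cT$ contains the primes with Frobenius in some coset of a subgroup of index $|\cC|$ in $G_{E_\infty}$. Modulo $p\Z_p^n$, the homomorphism $\operatorname{row}$ takes at least $p^n/2$ values on $G_{E_\infty}$. Hence it takes at least $p^n/(2|\cC|)$ values on this coset.
\end{proof}

\subsection{Rigidity}

Let $X$ be any module that realizes the moments. For each large $N$, choose data $(\widetilde x,\widetilde y,\widetilde M)$ as in Definition~\ref{d:realize}, with precision $e$ tending to infinity with $N$.

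Fix a nonprincipal ultrafilter on the positive integers, and let $\cP$ be the ultraproduct of the sets $\cP_N$. The functions $M$ and $\widetilde M$ take values in the compact sets $h^{-1}\Z_p$ and $|X|^{-1}\Z_p$. The functions $x,y,\widetilde x,\widetilde y$ take values in finite sets. So all of them have limits on $\cP$, which we denote by the same letters. The group $\cG$ acts freely on $\cP$, and we call elements of $\cP$ \emph{independent} if they lie in distinct orbits.

Conditions (R1) and (R2) pass to the limit. So does Lemma~\ref{l:cheb}, with equalities in part (1). By (R3) and Proposition~\ref{p:delta},
\begin{equation}\label{e:minors}
\det(\widetilde M_\chi(Q_i,Q_j))=\det(M_\chi(Q_i,Q_j))
\end{equation}
for independent $Q_1,\dots,Q_r\in\cP$ with $r\le3$.

\begin{lemma}\label{l:loewy}
There is a function $d\colon\cP\to\Q_p^*$ such that one of the identities
\[
\widetilde M(Q,L)=\frac{d(Q)}{d(L)}M(Q,L),\qquad\widetilde M(L,Q)=\frac{d(Q)}{d(L)}M(Q,L)
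\]
holds for all independent $Q$ and $L$.
\end{lemma}

\begin{proof}
Take $D=\langle c\rangle$ in \eqref{e:minors}, so that $M_\chi=M$. Put $t(A,B,C)=M(A,B)M(B,C)M(C,A)$, and define $\widetilde t$ in the same way from $\widetilde M$. Expanding the determinants, we see that on independent elements the quantities
\begin{equation}\label{e:cycles}
M(A,B)M(B,A),\qquad t(A,B,C)+t(C,B,A)
\end{equation}
do not change when $M$ is replaced by $\widetilde M$.

Call $A$ and $B$ \emph{joined} if they are independent and $M(A,B)M(B,A)\ne0$. For joined elements put $\ell(A,B)=\widetilde M(A,B)/M(A,B)$, so that $\ell(B,A)=\ell(A,B)^{-1}$. A \emph{triangle} is a triple of mutually joined elements. On a triangle, put
\[
\rho=\frac{\widetilde t(A,B,C)}{t(A,B,C)}=\ell(A,B)\ell(B,C)\ell(C,A),\qquad\omega=\frac{t(C,B,A)}{t(A,B,C)}.
\]
By \eqref{e:cycles}, the values of $\widetilde t$ on the two orientations have the same sum and product as the values of $t$. So $\rho\in\{1,\omega\}$. Both $\rho$ and $\omega$ have product $1$ over the oriented faces of a tetrahedron.

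Call a triangle \emph{strict} if $\omega\ne1$. Let $ABC$ be strict, and choose $Z$ joined to its vertices by Lemma~\ref{l:cheb}(1). Put $z_A=M(A,Z)/M(Z,A)$, and similarly for $B$ and $C$. The values of $\omega$ on the three new faces are constants times $z_A/z_B$, $z_B/z_C$, and $z_C/z_A$. A product of one or two of these is a nonconstant function of the $a_j$ and $b_j$, and the product of all three is $\omega(ABC)^{\pm1}$. So for $a_j,b_j$ outside a proper Zariski closed set, no nonempty proper set of faces has product of $\omega$ equal to $1$. For such $Z$ all four faces are strict, and $\rho=1$ holds on all of them or on none.

Given two strict triangles, choose $Z_1,Z_2,Z_3$ successively in this way for both at once. Replacing one vertex at a time connects each of them to $Z_1Z_2Z_3$. Hence either $\rho=1$ on all triangles, or $\rho=\omega$ on all triangles. In the second case we replace $\widetilde M$ by its transpose. So we may assume that $\rho=1$.

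For any $A,B\in\cP$, the product $\ell(A,Z)\ell(Z,B)$ does not depend on the element $Z$ joined to both. For two choices of $Z$ that are joined to each other, this follows from $\rho=1$. In general, compare both with a third choice joined to them. Using a common $Z$ for any three elements, we see that the product has the form $d(A)/d(B)$. It equals $\ell(A,B)$ when $A$ and $B$ are joined. Thus
\[
\epsilon(A,B)=d(A)^{-1}\widetilde M(A,B)d(B)-M(A,B)
\]
vanishes on joined pairs.

Finally, let $A$ and $B$ be any independent elements, and let $Z$ be joined to both. By \eqref{e:cycles},
\[
\epsilon(A,B)M(B,Z)M(Z,A)+\epsilon(B,A)M(A,Z)M(Z,B)=0.
\]
By Lemma~\ref{l:cheb}(1), the ratio of the two coefficients takes more than one value. Hence $\epsilon(A,B)=0$.
\end{proof}

\begin{lemma}\label{l:orient}
The first identity of Lemma~\ref{l:loewy} holds, and $d$ is $\cG$-invariant.
\end{lemma}

\begin{proof}
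By (R1), the ratio $d(\sigma Q)/d(Q)$ takes the same value at joined elements, so it does not depend on $Q$. It defines a character $\eta$ of $\cG$, and $\eta(c)=1$ by (R1) again.

Put $\gamma_\chi(Q,L)=M_\chi(Q,L)M_\chi(L,Q)$. Substituting the identities of Lemma~\ref{l:loewy}, we find that the same expression for $\widetilde M$ equals $\gamma_{\chi\eta}$ in the first case and $\gamma_{\chi^{-1}\eta}$ in the second. By \eqref{e:minors} it also equals $\gamma_\chi$.

The function $\gamma_\chi$ determines $\chi$. To see this, fix $L$ and $\tau_0\in D$. By Lemma~\ref{l:cheb}(1), there is a $Q$ with $M(Q,L)=4\nu$ and $M(\tau_0L,Q)=4$, and with
\[
M(Q,\tau L)=0=M(\tau\tau_0L,Q)\quad\text{for }\tau\in D\setminus\langle c\rangle .
\]
Then $\gamma_\chi(Q,L)=16\nu\chi(\tau_0)$ for every odd $\chi$.

In the second case we therefore get $\chi^2=\eta$ on $D$ for every odd character $\chi$ of $D$. Then $D/\langle c\rangle$ has exponent at most $2$ for every $D$, contrary to the hypothesis of Theorem~\ref{t:minimal}. So the first case holds, and $\chi\eta=\chi$ on every $D$. Hence $\eta=1$.
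\end{proof}

\subsection{End of the Proof}

The function $d$ need not take unit values. We show that after rescaling it does so on a large enough set.

For $Q,Q'\in\cP$, choose $Z$ with $M(Q,Z)M(Z,Q')\in16\Z_p^*$. Since $|X|\widetilde M$ is integral, we get $16|X|^2d(Q)/d(Q')\in\Z_p$. So $\ord_p d$ takes finitely many values. Rescale $d$ so that the largest value taken infinitely often is $0$, and let $\cP^0=\{Q:d(Q)\in\Z_p^*\}$.

\begin{lemma}\label{l:units}
Every fibre $\cT$ meets $\cP^0$ in an infinite set.
\end{lemma}

\begin{proof}
Otherwise $\ord_pd(Q)<0$ for all but finitely many $Q\in\cT$. Choose independent $L_1,\dots,L_n\in\cP^0$. Let $Y\subset(\Q_p/\Z_p)^n$ be the image of $X^\vee$ under evaluation at the elements $d(L_j)\widetilde x_{L_j}$. By (R2) and Lemma~\ref{l:orient}, the vector $d(Q)(M(Q,L_j))_j$ lies in $Y$ whenever $Q$ is independent of the $L_j$. If $\ord_pd(Q)<0$, then $Y$ contains every unit multiple of $p^{-1}(M(Q,L_j))_j$. Lemma~\ref{l:cheb}(2) now gives
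\[
|X|\ge|Y|\ge p^n/(2|\cC|),
\]
which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:minimal}]
We have seen that $\cC$ realizes the moments. By Lemma~\ref{l:units}, there are disjoint finite $\cG$-stable sets $\mathcal Q,\mathcal L\subset\cP^0$ such that the $x_L$ for $L\in\mathcal L$ generate $\cC$, and the $y_Q$ for $Q\in\mathcal Q$ generate $\cC^\vee$. Consider the $\cG$-equivariant maps
\begin{align*}
\cC&\lra(\Q_p/\Z_p)^{\mathcal Q},& \xi&\longmapsto(y_Q(\xi))_Q,\\
X&\lra(\Q_p/\Z_p)^{\mathcal Q},& \xi&\longmapsto(d(Q)^{-1}\widetilde y_Q(\xi))_Q .
\end{align*}
The first is injective. By (R2) and Lemma~\ref{l:orient}, the second sends $d(L)\widetilde x_L$ to the image of $x_L$ under the first, for each $L\in\mathcal L$. So the submodule of $X$ generated by these $\widetilde x_L$ surjects onto $\cC$. This proves Theorem~\ref{t:minimal}, and with it Theorem~\ref{t:main}.
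\end{proof}

\end{document}
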